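\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Rates of convergence for the giant component of random geometric graphs}
\author{Claude}
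\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubin, Gorski and Michelen showed that the giant component of a supercritical random geometric graph $G_M(n;r)$ on a compact $d$-dimensional Riemannian manifold $M$, with its rescaled graph distance, converges to $M$ in the Gromov-Hausdorff sense. We make this convergence quantitative for every expected average degree $\Delta$ that their theorem allows. With high probability the distance is at most $O(r)+\sqrt r\,\min\{r^\kappa,\Delta^{-2/(d+1)}\}\,\mathrm{polylog}(n)$ for some $\kappa>0$. This beats the square-root rate by a power even when $\Delta$ is constant, and it gives the optimal order $r$ once $\Delta\ge n^{(d+1)/(5d+1)+\eps}$. We also show that the distance exceeds a fixed constant with probability $\exp(-\Theta(\Delta/r))$, which replaces their upper bound $\exp(-c\log^2n)$ by the exact order of the exponent.
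\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth, connected, compact Riemannian manifold without boundary, of dimension $d\ge2$ and volume $1$. The \emph{random geometric graph} $G_M(n;r)$ has as vertices $n$ independent uniform points of $M$, two of which are adjacent when their distance $d_M$ is at most $r$. Write $\Delta$ for its expected average degree and $d_G$ for its graph distance. A giant component appears when $\Delta$ passes the critical value $\Delta_c=\Delta_c(d)$ of continuum percolation. How accurately does the graph distance on this component reproduce $d_M$?

Let $\mathring G$ be the component of largest diameter. The diameter may be measured in $d_M$ or in $d_G$, and our results hold under both conventions. With $\mubar(\Delta)$ the time constant of continuum percolation (see Section~\ref{sec:fpp}), put
\[
D=d_{\mathrm{GH}}\Big(\Big(\mathring G,\frac r{\mubar(\Delta)}d_G\Big),(M,d_M)\Big).
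\]
Dubin, Gorski and Michelen \cite[Theorem 1]{DGM} proved that $\P(D>\eps)\le\exp(-c\log^2n)$ for fixed $\eps>0$ and $\Delta_0>\Delta_c$, uniformly in $\Delta\in[\Delta_0,\alpha n]$. Their theorem gives no rate of convergence. Our main result provides one in the same range of degrees.

\begin{thm}\label{thm:rate}
For each $\Delta_0>\Delta_c$ there are $\kappa=\kappa(d,\Delta_0)>0$ and positive constants $\alpha,C,n_0$ depending on $M$ and $\Delta_0$ with the following property. If $n\ge n_0$, $\Delta\in[\Delta_0,\alpha n]$ and $\log^2n\le t\le n^{1/(2d)}$, then
\[
\P\Big(D>Cr+t^{15}\sqrt r\,\min\big\{r^\kappa,\Delta^{-2/(d+1)}\big\}\Big)\le e^{-t}.
\]
\end{thm}

Taking $t$ to be a small power of $n$ gives two consequences, each with probability at least $1-\exp(-n^c)$. In the thermodynamic regime, where $\Delta$ is bounded, we have $D\le r^{1/2+\kappa/2}$. When $\Delta\ge n^{(d+1)/(5d+1)+\eps}$ we have $D=O(r)$, which is optimal by Remark~\ref{rem:lower}. Our second result finds the correct order of the exponent in the theorem of \cite{DGM}.

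\begin{thm}\label{thm:ld}
For each $\Delta_0>\Delta_c$ and $\eps>0$ there are positive constants $\alpha,c,C,n_0$ depending on $M,\Delta_0,\eps$ such that, for $n\ge n_0$ and $\Delta\in[\Delta_0,\alpha n]$,
\[
\exp(-C\Delta/r)\le\P(D>\eps)\le\exp(-c\Delta/r).
\]
\end{thm}

Here $\Delta/r\asymp n^{1/d}\Delta^{1-1/d}$, so for constant $\Delta$ the probability is $\exp(-\Theta(n^{1/d}))$.

\begin{remark}\label{rem:lower}
For small $r$ we always have $D\ge r/(2\mubar(\Delta))$. Indeed, under a correspondence of distortion less than $r/\mubar(\Delta)$, the subsets of $M$ matched to distinct vertices are at positive distance from one another. As $M$ is connected, $\mathring G$ would be a single vertex, and then the distortion would be $\diam M$.
\end{remark}

As in \cite{DGM}, we work with a Poisson process. Put $N=1/r$ and let $M_N$ be $M$ with the metric $d_N=Nd_M$. Let $G=G^\lam_N$ be the graph on a Poisson process of intensity $\lam$ in $M_N$, with edges between points at distance at most $1$. Its expected number of vertices is $n=\lam N^d$. With $\alpha_d$ the volume of the Euclidean unit ball, set $\lam_c=\Delta_c/\alpha_d$ and $\mu(\lam)=\mubar(\alpha_d\lam)$. Let $\cA(m,E)$ be the event that $G$ has a component $\cC$ such that
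\begin{itemize}
\item every point of $M_N$ is within distance $E$ of $\cC$;
\item every other component has graph diameter at most $E$;
\item $|d_G(u,v)-m\,d_N(u,v)|\le E$ for all $u,v\in\cC$.
\end{itemize}
In the next three theorems $\lam_0>\lam_c$ is fixed, $N\ge N_0$, and $\lam,\lam'\ge\lam_0$ satisfy $|\log(\lam'/\lam)|\le1/N$. The constants $c,C,N_0$ depend on $M$ and $\lam_0$. The first statement is the hardest.

\begin{thm}\label{thm:main}
There is $\chi=\chi(d,\lam_0)\in[1/3,1/2)$ such that, for $\log^2N\le t\le N^{1/10}$, the event $\cA(\mu(\lam'),Ct^3N^\chi)$ has probability at least $1-e^{-ct}$.
\end{thm}

\begin{thm}\label{thm:dense}
If $t\ge\log^2n$ and $\lam\ge t^{3d}$, the event $\cA\big(\mu(\lam'),C+Ct^2\lam^{-2/(d+1)}\sqrt N\big)$ has probability at least $1-e^{-ct}$.
\end{thm}

\begin{thm}\label{thm:poisson-ld}
For $\eps>0$, the event $\cA(\mu(\lam'),\eps N)$ has probability at least $1-e^{-c\lam N}$, where $c$ and $N_0$ may also depend on $\eps$.
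\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:rate} and of the upper bound in Theorem~\ref{thm:ld}]
Take $\lam=nr^d$, $\lam'=\Delta/\alpha_d$ and $\lam_0\in(\lam_c,\Delta_0/\alpha_d)$. Balls of radius $r$ in $M$ have volume $\alpha_dr^d(1+O(r^2))$, and $1/n=O(r^2)$. Hence $\lam'=\lam(1+O(r^2))$, and the standing assumptions hold when $\alpha$ is small. Conditioning on there being exactly $n$ points multiplies probabilities by at most $3\sqrt n$.

On $\cA(\mu(\lam'),E)$ we have $D\le CrE$. If $E\le N\diam(M)/4$, this is because $\cC=\mathring G$ and we may match each vertex with the points within distance $E$ of it. Otherwise it holds because all components have graph diameter at most $CE$. Since $\lam N\asymp\Delta/r\ge cn^{1/d}$, Theorem~\ref{thm:poisson-ld} gives the upper bound in Theorem~\ref{thm:ld}.

Put $\kappa=1/2-\chi$ and $t_1=C_1t$ for a large constant $C_1$. We claim that $D\le t^8r^{1/2+\kappa}$ with probability at least $1-e^{-t}$. If $t_1\le N^{1/10}$ this follows from Theorem~\ref{thm:main} applied with $t_1$. If not, then $t^8r^{1/2+\kappa}\ge1$ and we use Theorem~\ref{thm:ld} with $\eps=1$. It remains to see that $D\le Cr+t^{15}\sqrt r\,\Delta^{-2/(d+1)}$ with the same probability. If $\lam\ge t_1^{3d}$ this follows from Theorem~\ref{thm:dense}. If not, then $\Delta^{-2/(d+1)}\ge ct^{-6}$ and it follows from the claim.
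\end{proof}

\subsection{Relation to earlier work}
Above the connectivity threshold, graph distances in the square were compared with Euclidean distances by D\'iaz, Mitsche, Perarnau and P\'erez-Gim\'enez \cite{DMPP}, and more sharply by Dani, D\'iaz, Hayes and Moore \cite{DDHM}. In our normalization their error is essentially $O(r+\Delta^{-2/3})$, which is $O(r)$ for $\Delta\ge n^{3/7}$. After rescaling by the time constant, Theorem~\ref{thm:rate} gains nearly a factor $\sqrt r$ in the second term, and it lowers the exponent $3/7$ to $3/11$.

For bounded $\Delta$ the problem belongs to first-passage percolation, where the classical error over a distance $N$ is $N^{1/2+o(1)}$. Bounds of this type were obtained by Howard and Newman \cite{HN} for Euclidean models, by Garet and Marchand \cite{GM} for the chemical distance on the lattice, and by de Lima and Valesin \cite{dLV} for random edge weights on geometric graphs. Basu, Sidoravicius and Sly \cite{BSS23} announced a power saving in the variance for planar isotropic models, including graph distances, and in \cite{BSS26} they gave an argument for planar Riemannian models. Armstrong and Bou-Rabee \cite{AB} recently proved a power saving in every dimension, for both fluctuations and the mean, for metrics on $\R^d$ obtained by integrating a bounded isotropic density. Their theorem does not cover graph distances or curved spaces. Theorem~\ref{thm:main} appears to be the first such bound for the graph distance, even on a flat torus.

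We do not find the true order of $D$ for small $\Delta$. For $d=2$, Kardar-Parisi-Zhang scaling suggests that it is $r+\Delta^{-2/3}r^{2/3}$ up to logarithms. This remains open, and the value of $\kappa$ given by our proof is very small.

\subsection{Proof outline and structure of the paper}
Section~\ref{sec:prelim} contains geometric facts and a percolation estimate on $M_N$. In Section~\ref{sec:regular} we follow an idea from \cite{GM} and add expensive deterministic shortcuts to the graph. The resulting distance $T$ is bounded and local, and it agrees with $d_G$ on the giant component with high probability.

Section~\ref{sec:euclid} proves a power saving for $T$ in $\R^d$, with constants that are uniform in the intensity and in the size of the shortcuts. The framework is that of \cite{AB}, which builds on \cite{BSS23,BSS26}: an induction on scales for an exponential moment, with chaining, the averaging trick of Benjamini, Kalai and Schramm \cite{BKS}, and interpolation between a variance bound and a tail bound. The gain in the variance is obtained differently. Where \cite{AB} uses a logarithmic Sobolev inequality, we show that the first level of a Hoeffding decomposition is polynomially small, so that a factor $2$ is gained at each scale. The total gain is large enough to absorb all union bounds. We control the mean by letting the slope change with the scale.

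Section~\ref{sec:global} transfers Euclidean estimates to $M_N$ without loss in the exponent. In Fermi coordinates, a route that strays from a Riemannian geodesic loses more in length than it can gain from curvature. Section~\ref{sec:dense} treats large degrees. There the growth of a ball can be rewritten as a monotone recursion with independent layers, to which a martingale bound applies, in the spirit of Chatterjee's work on surface growth \cite{Cha}. Section~\ref{sec:ld} proves the large deviation bounds and uses only Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We always take $N$ large. For $y\in\R^d$ write $y=(y_1,y_\perp)$. Two elementary facts will be used often. A vector with components $s>0$ along a line and $w$ across it has length at most $s+w^2/(2s)$. Conversely,
\begin{equation}\label{eq:ellipse}
|u-y|+|y-v|\le|u-v|+\sigma\quad\Longrightarrow\quad\dist(y,\text{line }uv)^2\le\sigma(|u-v|+\sigma).
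\end{equation}

\subsection{Riemannian manifolds}

\begin{lem}\label{lem:fermi}
There are $c,C>0$ depending on $M$ such that every unit-speed geodesic $\Gamma$ of $M_N$ admits a chart $\Phi:B(0,cN)\to M_N$ with $\Phi(se_1)=\Gamma(s)$ and the following property. On $\{|y_\perp|\le w\}$ the chart distorts lengths of curves by a factor at most $e^\eta$, and volumes by a factor at most $e^{d\eta}$, where $\eta=Cw^2/N^2$.
\end{lem}

\begin{proof}
Use Fermi coordinates built from a parallel orthonormal frame along $\Gamma$. On the axis the metric tensor is the identity and its first derivatives vanish \cite{MM}. For $N=1$, compactness of the frame bundle gives a uniform size for the chart and a uniform bound on second derivatives. Now rescale.
\end{proof}

We also need a topological fact. Let $A$ be a compact connected subset of a ball in $M_N$ whose radius is less than the injectivity radius. Then \emph{every component of $M_N\setminus A$ has connected boundary}, and all of these components but one lie in the ball. This follows by identifying the ball with $\R^d$ and using the unicoherence of the sphere $\mathbb S^d$ for $d\ge2$ \cite[\S57]{Kur}.

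\subsection{Poisson processes and first-passage percolation}\label{sec:fpp}

Consider the graph with connection radius $1$ on a Poisson process of intensity $\lam>\lam_c$ in $\R^d$, and let $C_\infty$ be its infinite component. We use the following known results, the first of which defines the time constant $\mu(\lam)$.

\begin{thm}\label{thm:known}
Fix $\lam>\lam_c$ and $\xi\in(0,1)$.
\begin{enumerate}
\item[(a)] \cite{YCG} There is $c>0$ such that, if $|x-y|$ is large and $x,y$ are added to the process, the probability that they are connected and $d_G(x,y)/(\mu(\lam)|x-y|)\notin[e^{-\xi},e^\xi]$ is at most $e^{-c|x-y|}$.
\item[(b)] \cite[Lemma 3.3]{YCG} There is $c>0$ with $\P(B(0,s)\cap C_\infty=\emptyset)\le\exp(-cs^{d-1})$ for large $s$.
\item[(c)] \cite[Proposition 10.13]{Pen} The probability that the graph induced on a cube of side $s$ has two components of diameter at least $\xi s$ tends to $0$ as $s\to\infty$.
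\item[(d)] \cite{DG}, \cite[Section 2.2]{DGM} The function $\mu$ is continuous and non-increasing on $(\lam_c,\infty)$, and tends to $1$ at infinity.
\end{enumerate}
\end{thm}

\subsection{Uniqueness of the giant component}

The next proposition is a version of the Antal-Pisztora theorem \cite{AP}. Related estimates on manifolds appear in \cite{DGM,Gor}, but we need the factor $\lam$ in the exponent. Diameters in this subsection refer to $d_N$.

\begin{prop}\label{prop:AP}
There is $\rho_0=\rho_0(d,\lam_0)\ge1$ such that, for $\lam\ge\lam_0$ and $C\log N\le t\le cN$, the following event $\cE(t)$ has probability at least $1-e^{-c\lam t}$. Some component $\cC$ is within distance $t$ of every point of $M_N$, all other components have diameter at most $t$, and
\begin{equation}\label{eq:AP}
d_G(u,v)\le\rho_0(d_N(u,v)+t)\quad\text{whenever $u$ and $v$ are connected.}
\end{equation}
\end{prop}

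\begin{proof}
Let $b\ge10$, and call the points of a maximal $b$-separated subset of $M_N$ \emph{sites}. A site $z$ is \emph{good} if $G\cap B(z,3b)$ contains a path of diameter at least $b$, and any two paths of diameter at least $b$ in $G\cap B(z,10b)$ are connected in $G\cap B(z,10db)$. Otherwise it is \emph{bad}.

For any $p>0$ we can arrange that $\P(z\text{ is bad})\le pe^{-c\lam}$, with $b=b(\lam)$ taken from a finite set that depends only on $d,\lam_0,p$. For $\lam$ above some $\lam_1$, take $b=10$ and note that a bad site forces an empty ball of radius $1/10$ nearby. For $\lam\le\lam_1$, Theorem~\ref{thm:known}(b,c) shows that the corresponding probability in $\R^d$ tends to $0$ as $b\to\infty$. For fixed $b$ it is continuous in $\lam$, and the probability in $M_N$ converges to it as $N\to\infty$, uniformly in $z$ and locally uniformly in $\lam$. Indeed, in a chart the two processes can be coupled to agree with probability tending to $1$, and almost surely no distance equals one of the thresholds in the definition. Compactness of $[\lam_0,\lam_1]$ gives the assertion.

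Join two sites when their distance is at most $4b$. This graph has bounded degree, and sites more than $20db$ apart are independent. Take $p=p(d)$ small and $m_0=t/C_0$ with $C_0$ large. By counting connected sets, with probability at least $1-CN^de^{-c\lam m_0}$ every connected set of $m\ge m_0$ sites has fewer than $m/2$ bad ones. We assume this from now on. The constants in the rest of the proof depend only on $d$ and $\lam_0$.

Let $F$ be the union of the closed balls of radius $2b$ about bad sites. For a geodesic segment $\Gamma$, possibly a point, let $A(\Gamma)$ be the component of $\Gamma\cup F$ containing $\Gamma$. The bad sites in $A(\Gamma)$ and the sites within $2b$ of $\Gamma$ together form a connected set, which therefore has at most $C(m_0+|\Gamma|)$ elements. In particular each component of $F$ has diameter at most $Cm_0$.

Call a point \emph{safe} if all sites within distance $b$ of it are good. Points outside the interior of $F$ are safe, and so are the boundary points of $A(\Gamma)$. By passing from site to site we obtain:
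\begin{itemize}
\item[$(*)$] If $Y$ is a connected set of safe points, then each ball $B(y,9b)$ with $y\in Y$ contains a path of diameter at least $b$, and all such paths are connected within distance $11db$ of $Y$.
\end{itemize}

Fill each component of $F$ by adding the small components of its complement. The filled sets have diameter at most $Cm_0$ and connected boundary, and any two are nested or disjoint. Let $\Omega$ be the complement of the union of their interiors. It consists of safe points and is within $Cm_0$ of every point. It is connected, since the parts of a curve inside a maximal filled set can be replaced by the boundary of that set. Applying $(*)$ to $\Omega$ produces the component $\cC$. Drawing edges as geodesic segments, we see that any component of diameter greater than $Cm_0$ meets $\Omega$, and so equals $\cC$.

Next let $u,v$ be connected with $d_N(u,v)\le3t$, and let $A=A(\Gamma)$ for a minimizing geodesic $\Gamma$ between them. Each excursion of a path from $u$ to $v$ away from $A$ starts and ends on the boundary $Y$ of one component of $M_N\setminus A$. The set $Y$ is connected and safe. If the excursion gets farther than $3b$ from $A$, then by $(*)$ its initial and final portions can be joined within distance $11db$ of $Y$. Thus $u$ and $v$ are connected within distance $11db$ of $A$. On a shortest path in this region the vertices of even index are more than $1$ apart, so a volume count gives $d_G(u,v)\le Ct$. Connected vertices more than $3t$ apart lie in $\cC$. For them, \eqref{eq:AP} follows by choosing vertices of $\cC$ near points spaced $t$ apart along a geodesic.
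\end{proof}

For large $\lam$ we use instead the event $\cF(a)$ that any two points of $M_N$ at distance at most $2-a$ have a vertex within distance $1$ of both.

\begin{lem}\label{lem:lens}
For $a\in(0,1/2]$ we have $\P(\cF(a)^c)\le C(N/a)^{2d}\exp(-c\lam a^{(d+1)/2})$.
\end{lem}

\begin{proof}
Take two points of an $(a/10)$-net at distance at most $2-4a/5$, and use Lemma~\ref{lem:fermi} along the geodesic between them. The cylinder of half-length $a/10$ and radius $c\sqrt a$ about the midpoint lies within $1-a/10$ of both points and has volume at least $ca^{(d+1)/2}$. If all these cylinders are occupied then $\cF(a)$ holds.
\end{proof}

\section{Moving from the graph to a regularized distance}\label{sec:regular}

Fix $\rho\ge2$ and parameters $J,K$ with $K\ge1$ and $1/2\le J\le K\le\rho J$. Let $\omega$ be a Poisson process of intensity $\lam$ in $\R^d$ or in $M_N$. A \emph{route} is a concatenation of minimizing geodesic segments, each of one of two kinds. A \emph{hop} starts at a point of $\omega$, has length at most $1$ and costs $1$. A \emph{jump} starts anywhere, has length at most $J$ and costs $K$. Let $T(x,y)$ be the least cost of a route from $x$ to $y$. The minimum is attained because the possible costs form a discrete set, and we fix a measurable choice of optimal route.

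The function $T$ satisfies the triangle inequality, although it need not be symmetric. The cost of a route is at least its length, and
\begin{equation}\label{eq:apriori}
\dist(x,y)\le T(x,y)\le\rho\dist(x,y)+K.
\end{equation}
We regard routes as curves. A route can be cut at any of its points at an extra cost of at most $2K$. Hence, if $y_0,\dots,y_m$ occur in this order on an optimal route, then
\begin{equation}\label{eq:cut}
\sum_{i=1}^mT(y_{i-1},y_i)\le T(y_0,y_m)+4Km,
\end{equation}
and the arc from $y_0$ to $y_m$ has length at most $T(y_0,y_m)+4K$. In $\R^d$ the law of $T(x,y)$ depends only on $|x-y|$. By subadditivity the limit $\nu(\lam)=\lim_{s\to\infty}\E T(0,se_1)/s\in[1,\rho]$ exists. It also depends on $J$ and $K$.

\begin{lem}\label{lem:thin}
For fixed $J,K$ we have $|\nu(\lam)-\nu(\lam')|\le2\rho K|\log(\lam'/\lam)|$.
\end{lem}

\begin{proof}
Suppose $\lam'=e^{-\eta}\lam<\lam$, and obtain the sparser process by thinning. An optimal route has at most $T$ hops. Each is lost with probability at most $\eta$, and can then be replaced by two jumps. So $\nu(\lam)\le\nu(\lam')\le(1+2K\eta)\nu(\lam)$.
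\end{proof}

\begin{lem}\label{lem:agree}
Work in $M_N$.
\begin{enumerate}
\item[(a)] If $(J,K)=(t,6\rho_0t)$, then on $\cE(t)$ we have $T=d_G$ on $\cC$.
\item[(b)] If $(J,K)=(1-a,1)$, then on $\cF(a)$ the graph is connected and $T=d_G$ on its vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $T\le d_G$. For (a), consider the steps of a route between two consecutive visits $u,v$ to $\cC$. If there is no jump, they form a single edge. Suppose there are $q\ge1$ jumps. Each of the at most $q+1$ runs of hops is a single hop, or a path in a small component followed by one more hop. Thus $d_N(u,v)\le qt+(q+1)(t+1)\le5qt$, and $d_G(u,v)\le qK$ by \eqref{eq:AP}.

For (b), fix a vertex $u$. We show by induction that if $T(u,x)\le j$ with $j\ge1$, then some vertex $v$ has $d_G(u,v)\le j-1$ and $d_N(v,x)\le1$. After a further hop from $x$, take $x$ as the new $v$. After a jump to $x'$ we have $d_N(v,x')\le2-a$, and $\cF(a)$ provides the new $v$.
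\end{proof}

\section{Metric comparison bounds in Euclidean space}\label{sec:euclid}

For a random variable $Y$ let $\|Y\|=\inf\{q>0:\E e^{|Y|/q}\le2\}$. The goal of this section is the following estimate.

\begin{prop}\label{prop:euclid}
There are $\chi\in[1/3,1/2)$ and $C$, depending only on $d$ and $\rho$, such that for all $\lam,J,K$ and all $u,v\in\R^d$,
\[
\big\|T(u,v)-\nu(\lam)|u-v|\big\|\le CK(1+|u-v|/K)^\chi.
\]
\end{prop}

Divide lengths and costs by $K$, so that \eqref{eq:apriori} and \eqref{eq:cut} hold with $K=1$. Note that $T(u,v)$ is determined by the points of $\omega$ within distance $\rho|u-v|+1$ of $u$. Let $k$ be a large integer and set
\[
R=k^3,\qquad q=\lceil\log_2k\rceil,\qquad\Lambda=R^q,\qquad h=\log^2\Lambda.
\]
Define $\chi$ by $\Lambda^{1-2\chi}=2$. As $k\to\infty$ we have $\chi\uparrow1/2$ and $h=k^{o(1)}$, while $e^{-ch}$ is smaller than every fixed power of $1/\Lambda$. For a number $A\ge1$ chosen later, put
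\[
Q(s)=As^\chi,\qquad W(s)=\sqrt{sQ(s)}.
\]
Until $k$ is fixed in Section~\ref{sec:together}, the constants $c,C$ depend only on $d$ and $\rho$, and not on $k$ or $A$.

For $L$ a power of two, let $\mathrm H(L)$ be the following statement: for each power of two $s\in[1,L]$ there is $\nu_s\in[1,\rho+1]$ such that $\|T(u,v)-\nu_s|u-v|\|\le Q(s)$ whenever $|u-v|\le s$.

\begin{prop}\label{prop:step}
For $k$ large in terms of $d$ and $\rho$, if $\mathrm H(L/2)$ holds and $Q(L)\le L/\Lambda^{10}$, then $\mathrm H(L)$ holds.
\end{prop}

We assume these hypotheses until Section~\ref{sec:together}. Comparing means at distance $s/2$ gives $|\nu_s-\nu_{s/2}|\le CQ(s)/s$. Put $\nu=\nu_{L/2}$ and $X(u,v)=T(u,v)-\nu|u-v|$. Summing a geometric series shows that
\begin{equation}\label{eq:hyp}
\|X(u,v)\|\le CQ(s)\quad\text{whenever }|u-v|\le s,
\end{equation}
for every real $s\in[1,L/2]$.

\subsection{Uniform bounds on cylinders}

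Let $\cT_p(S)=\{y:|y_1|\le pS,\ |y_\perp|\le pW(S)\}$.

\begin{lem}\label{lem:chain}
Let $S\ge1$ with $Q(S)\le S$, let $p\ge2$, and let $\max\{1,S/p\}\le\ell\le10S$. Suppose \eqref{eq:hyp} holds for $s\in[1,100\ell]$. Then $Y=\sup\{|X(u,v)|:u,v\in\cT_p(S),\ |u-v|\le\ell\}$ satisfies
\[
\P\big(Y>CQ(\ell)(\log p+t)\big)\le e^{-t}\quad\text{for all }t\ge0.
\]
\end{lem}

\begin{proof}
Put $s_j=2^{-j}\ell$ and $\delta_j=c(s_j/S)^2/p$. Let $\cN_j$ be the grid in $\cT_{5p}(S)$ with spacing $\delta_jS$ in the first coordinate and $\delta_jW(S)$ in the others. It has at most $(2^jp)^C$ points. Suppose $y$ lies on a segment in $\cT_{4p}(S)$ of length at least $s_j$. The direction $e$ of this segment has $|e_\perp|\le8pW(S)/s_j$. So, for small $c$, the point of $\cN_j$ nearest to $y$ is within $s_j/100$ of $y$, and its distance from the line of the segment is at most
\[
\delta_jS|e_\perp|+\sqrt d\,\delta_jW(S)\le W(s_j).
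\]
For $s_j\ge1$ let $Z_j$ be the maximum of $|X(y,z)|$ over $y,z\in\cN_j\cup\cN_{j+1}$ with $|y-z|\le32s_j$. Let $Z=\sum_j(Z_j+Q(s_j))$. By \eqref{eq:hyp} and a union bound, $Z_j\le CQ(s_j)(\log p+j+t)$ for all $j$ with probability at least $1-e^{-t}$. Since $\chi\ge1/3$, it suffices to prove $Y\le CZ$.

Take $u,v\in\cT_{4p}(S)$ with $\sigma=|u-v|\le2\ell$. If $\sigma\le8$ then $|X(u,v)|\le C$. Otherwise let $i$ be the first index with $s_i\le\sigma/4$, and $i'$ the last with $s_{i'}\ge1$. For $i\le j\le i'$ let $u_j,v_j\in\cN_j$ be nearest to the points of $[u,v]$ at distance $s_j$ from $u$ and from $v$. Consider the chain
\[
u,\ u_{i'},\dots,u_i,\ v_i,\dots,v_{i'},\ v.
\]
A step at scale $s_j$ advances at least $cs_j$ along $[u,v]$ and at most $2W(s_j)$ across it. So the chain has length at most $\sigma+C\sum_jQ(s_j)$, and the triangle inequality gives $X(u,v)\le CZ$.

For the lower bound, let $u,v\in\cT_p(S)$ with $8<\sigma\le\ell$. Let $u',v'\in\cN_i$ be nearest to $2u-v$ and $2v-u$. Then $|u'-u|+|u-v|+|v-v'|\le|u'-v'|+CQ(\ell)$, and therefore
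\[
X(u,v)\ge X(u',v')-X(u',u)-X(v,v')-CQ(\ell)\ge-CZ.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tail}
There is $t_0=t_0(d,\rho)$ such that $\P(|X(u,v)|>tQ(L))\le e^{-10t}$ for $t\ge t_0$ and $|u-v|\le10^3L$. In particular \eqref{eq:hyp} holds for all $s\in[1,10^3L]$.
\end{lem}

\begin{proof}
Take $u=0$ and $v=|v|e_1$. Let $m\ge200$ be a constant and $\ell=L/m$. Cover the ball $B(0,CL)$, which contains an optimal route $\gamma$ from $0$ to $v$, by at most $Cm^d$ grid cubes of side $\ell$. For $p\ge m$ and a cube $\Box$ put
\[
Y_\Box=\sup\{|X(y,z)|:y,z\in\cT_p(L),\ y\in\Box,\ |y-z|\le\ell\},\qquad\Sigma_p=\sum_\Box Y_\Box.
\]
Each $Y_\Box$ depends on $\omega$ within distance $C\ell$ of $\Box$, so these variables split into $C$ families of independent ones. By Lemma~\ref{lem:chain} and H\"older's inequality,
\begin{equation}\label{eq:mgf}
\E\exp\big(c\Sigma_p/Q(\ell)\big)\le p^{Cm^d},
\end{equation}
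where $c$ does not depend on $m$. Cutting $[0,v]$ into pieces of length $\ell$ gives $X(0,v)\le C\Sigma_{Cm}$.

For the other direction, let $z\in\gamma$ maximize $\sigma=|z|+|v-z|-|v|$, and put $j=\lfloor\sigma/Q(L)\rfloor$. By \eqref{eq:ellipse}, $\gamma\subset\cT_{p_j}(L)$ with $p_j=Cm(j+1)$. Cut $\gamma$ at $z$, and also each time it reaches distance $\ell$ from the previous cut. The arc between the first and last visits to a cube has length at most $C\ell$, so each cube contains at most $C$ cuts. There are at most $Cm$ cuts in total. By \eqref{eq:cut},
\[
X(0,v)\ge\sigma-C\Sigma_{p_j}-Cm.
\]
Since $Q(L)\ge m^{1/3}Q(\ell)$, Markov's inequality and \eqref{eq:mgf} give, for $t\ge Cm$,
\[
\P(|X(0,v)|>tQ(L))\le2\sum_{j\ge0}p_j^{Cm^d}\exp\big(-cm^{1/3}(t+j)\big).
\]
Choose $m$ with $cm^{1/3}\ge11$, and then choose $t_0$ large.
\end{proof}

\subsection{Optimal routes do not wander too far}\label{sec:wander}

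Fix $S\in[L/k,L]$, so that $Q(S)\le S/\Lambda^9$. Let $x=Se_1$ and let $\gamma$ be the optimal route from $0$ to $x$. Put
\[
\cT=\{y:|y_1|\le2S,\ |y_\perp|\le\Lambda W(S)\}.
\]
The radius of $\cT$ is at most $S/\Lambda^3$. Let $\cG$ be the event that
\[
|X(u,v)|\le hQ(s)\quad\text{for all }s\in[S/\Lambda,4S]\text{ and }u,v\in\cT\text{ with }|u_1-v_1|\le s.
\]
Lemma~\ref{lem:chain}, applied with $p=\Lambda$ at dyadic values of $\ell$, gives $\P(\cG^c)\le e^{-ch}$. The next lemma uses the curvature of Euclidean balls in the manner of \cite{NP,HN}.

\begin{lem}\label{lem:straight}
On $\cG$, every $y\in\gamma$ has $|y_\perp|\le hW(S)$ and $-S/\Lambda\le y_1\le S+S/\Lambda$. Moreover, if $s\in[S/\Lambda,4S]$ and $u,v\in\gamma$ satisfy $|u_1-v_1|\le s$, then $|u_\perp-v_\perp|\le hW(s)$.
\end{lem}

\begin{proof}
For $y\in\gamma\cap\cT$, \eqref{eq:cut} gives $|y|+|x-y|\le S+ChQ(S)$. This bounds $y_1$ as claimed, and $|y_\perp|\le C\sqrt h\,W(S)$ by \eqref{eq:ellipse}. In particular $\gamma$ never reaches the boundary of $\cT$.

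Let $\xi(s)$ be the supremum of $|u_\perp-v_\perp|$ over $u,v\in\gamma$ with $|u_1-v_1|\le s$, and put $m=1000$. For $s\ge S/(10m)$ we already know that $\xi(s)\le C\sqrt h\,W(s)$. For smaller $s$, take such $u,v$. Let $u'$ be the first point of $\gamma$ with first coordinate at least $\min\{u_1,v_1\}-ms$. Let $v'$ be the last with first coordinate at most $\max\{u_1,v_1\}+ms$. Then $u,v$ lie on the arc from $u'$ to $v'$, and $(m-1)s\le v'_1-u'_1\le3ms$. By \eqref{eq:cut} and \eqref{eq:ellipse}, both $u$ and $v$ are within $C\sqrt h\,W(s)$ of the line $u'v'$. This line has slope at most $\xi(3ms)/((m-1)s)\le1$. As $W(3ms)\le(3m)^{3/4}W(s)$, we get
\[
\frac{\xi(s)}{W(s)}\le\frac{(3m)^{3/4}}{m-1}\cdot\frac{\xi(3ms)}{W(3ms)}+C\sqrt h\le\frac12\cdot\frac{\xi(3ms)}{W(3ms)}+C\sqrt h.
\]
Iterating gives $\xi(s)\le C\sqrt h\,W(s)\le hW(s)$.
\end{proof}

A \emph{slab} is a set $\{\sigma\le y_1<\sigma'\}$, and its width is $\sigma'-\sigma$. In the next lemma $T'$ denotes the distance in the configuration $\omega'$.

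\begin{lem}\label{lem:reroute}
Suppose that $\omega,\omega'\in\cG$ and $S/\Lambda\le\ell\le S$.
\begin{enumerate}
\item[(a)] Suppose $\omega$ and $\omega'$ agree outside a set $B$, and the first coordinates of the points of $\gamma\cap\overline B$ lie in an interval of length $\ell$. Then $T'(0,x)\le T(0,x)+ChQ(\ell)\mathbf 1\{\gamma\cap\overline B\ne\emptyset\}$.
\item[(b)] Let $B\subset\{0\le y_1<S\}$ be a slab of width $R\ell$. Suppose $\omega'$ is obtained by translating the points of $\omega$ in $B$ by a vector $z\perp e_1$ with $|z|\le kW(\ell)$. Then $|T'(0,x)-T(0,x)|\le Ch^2kQ(\ell)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $u,v$ be the first and last points of $\gamma$ in $\overline B$. Replace the arc between them by an optimal route for $\omega'$, and use $T'(u,v)\le T(u,v)+2hQ(\ell)$.

For (b), write $B=\{\sigma\le y_1<\sigma'\}$ and $\ell'=k^2\ell$. Then $|z|\le W(\ell')$ and $Q(\ell')\le kQ(\ell)$. Choose four points of $\gamma$: let $u$ be the first with $y_1\ge\sigma-\ell'$, let $v$ be the last with $y_1=\sigma+\ell'$, let $u'$ be the first after $v$ with $y_1=\sigma'-\ell'$, and let $v'$ be the last with $y_1\le\sigma'+\ell'$. The arcs before $u$ and after $v'$ are trivial or avoid $B$, so they are still available in $\omega'$. The arc from $v$ to $u'$ lies in $B$, so its translate by $z$ is available. Since $\ell'\le v_1-u_1\le2\ell'$, Lemma~\ref{lem:straight} gives
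\[
|v+z-u|\le v_1-u_1+Ch^2W(\ell')^2/\ell'\le|v-u|+Ch^2Q(\ell').
\]
Hence $T'(u,v+z)\le T(u,v)+Ch^2Q(\ell')$. In the same way $T'(u'+z,v')\le T(u',v')+Ch^2Q(\ell')$. Concatenating proves one inequality, and the other follows on exchanging $\omega$ and $\omega'$.
\end{proof}

\subsection{The variance}

Let $f$ be $X(0,x)$ truncated to $[-hQ(S),hQ(S)]$, so that $f=X(0,x)$ on $\cG$. Write $\omega_B$ for the restriction of $\omega$ to $B$, and $\omega^B$ for $\omega$ resampled in $B$. Put
\[
I(B)=\E\Var(f\mid\omega_{B^c})=\E\big(f(\omega^B)-f(\omega)\big)_+^2.
\]
We call a term \emph{negligible} if it is at most $\Lambda^Ce^{-ch}Q(S)^2$. Such a term is smaller than $Q(\ell)^2/k$ for all $\ell\ge S/\Lambda$. The Efron-Stein inequality \cite[Theorem 3.1]{BLM} says that $I$ is subadditive over partitions. The next lemma improves it by a factor of $2$.

\begin{lem}\label{lem:halving}
Let $\ell\ge S/\Lambda$, and let a slab $B\subset\{0\le y_1<S\}$ be divided into slabs $B_1,\dots,B_R$ of width $\ell$. Then
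\[
I(B)\le\frac12\sum_{j=1}^RI(B_j)+k^{-1/(6d)}RQ(\ell)^2.
\]
\end{lem}

\begin{proof}
Conditionally on $\omega_{B^c}$, write the orthogonal Hoeffding decomposition $f=\sum_{U\subset[R]}f_U$ with respect to $\omega_{B_1},\dots,\omega_{B_R}$. Then $I(B)=\sum_{U\ne\emptyset}\E f_U^2$ and $\sum_jI(B_j)=\sum_U|U|\,\E f_U^2$. Therefore
\[
2I(B)\le\sum_jI(B_j)+\E(\Pi f)^2,\qquad\text{where }\Pi f=\sum_j\big(\E[f\mid\omega_{B^c},\omega_{B_j}]-\E[f\mid\omega_{B^c}]\big).
\]
The map $\Pi$ is an orthogonal projection in $L^2$. We bound $\E(\Pi f)^2$ in three steps.

\emph{Averaging.} For $1\le i\le k$ let $z_i=iW(\ell)e_2$, and let $\tau_i$ translate the points in $B$ by $z_i$. Each $\tau_i$ preserves the conditional law given $\omega_{B^c}$. Put $\bar f=k^{-1}\sum_if\circ\tau_i$. By Lemma~\ref{lem:reroute}(b),
\begin{equation}\label{eq:avg}
\E(f-\bar f)^2\le Ch^4k^2Q(\ell)^2=Ch^4k^{-1}RQ(\ell)^2.
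\end{equation}

\emph{Resampling blocks.} Tile each $B_j$ by a grid of blocks of length $\ell$ whose cross-sections are cubes of side $W(\ell)$. By Lemma~\ref{lem:straight}, on $\cG$ the route $\gamma$ meets at most $H=h^d$ closed blocks of each $B_j$. Let $\gamma_i=\gamma(\tau_i\omega)-z_i$. For a block $b\subset B_j$ define
\[
\pi_b=\frac1k\sum_{i=1}^k\mathbf 1\{\tau_i\omega\in\cG,\ \gamma_i\cap\overline b\ne\emptyset\},\qquad p_b=\E[\pi_b\mid\omega_{B^c},\omega_{B_j}].
\]
The translates $b+z_i$ are distinct blocks of $B_j$. Hence
\begin{equation}\label{eq:small}
\sum_{b\subset B_j}\pi_b\le H,\qquad\E[p_b\mid\omega_{B^c}]=\frac1k\sum_i\P\big(\cG,\ \gamma\text{ meets }\overline b+z_i\mid\omega_{B^c}\big)\le\frac Hk.
\end{equation}
Merge the blocks of $B_j$ that miss $\cT$ into a single one, for which $\pi_b=0$. At most $\Lambda^C$ blocks remain. By Lemma~\ref{lem:reroute}(a),
\[
\bar f(\omega^b)-\bar f(\omega)\le ChQ(\ell)\pi_b+\frac{2hQ(S)}k\sum_i\mathbf 1\{\tau_i\omega\notin\cG\text{ or }\tau_i\omega^b\notin\cG\}.
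\]
Average this inequality over the configuration in $B\setminus B_j$. Then apply the Efron-Stein inequality to $\E[\bar f\mid\omega_{B^c},\omega_{B_j}]$ as a function of the blocks of $B_j$, and sum over $j$. Up to a negligible term, the result is
\begin{equation}\label{eq:ES}
\E(\Pi\bar f)^2\le Ch^2Q(\ell)^2\sum_b\E p_b^2.
\end{equation}

\emph{Heavy blocks.} Call $b$ \emph{heavy} if $p_b>k^{-1/2}$. Given $\omega_{B^c}$, a block is heavy with probability at most $Hk^{-1/2}$ by \eqref{eq:small}, and the sets of heavy blocks in different $B_j$ are independent. Also
\begin{equation}\label{eq:heavy}
\sum_b\E p_b^2=\sum_b\E[p_b\pi_b]\le k^{-1/2}RH+\E\sum_{b\text{ heavy}}\pi_b.
\end{equation}
Let $w=\lfloor k^{1/(4d)}\rfloor$, and group the $B_j$ into at most $2R/w$ runs of at most $w$ consecutive slabs. A \emph{window} consists of the blocks of one run whose transverse indices lie in a given cube of side $Chw$. If $\tau_i\omega\in\cG$, then Lemma~\ref{lem:straight} shows that in each run $\gamma_i$ meets only blocks of one window. Only $\Lambda^C$ windows can occur in this way. The conditional mean number of heavy blocks in a window is at most $w(Chw)^{d-1}Hk^{-1/2}\le1/2$. By independence, the probability that it has heavy blocks in at least $h$ different slabs is at most $2^{-h}$. So, outside an event of probability $\Lambda^C2^{-h}$, each such $\gamma_i$ meets at most $(2R/w)hH$ heavy blocks. The last term in \eqref{eq:heavy} is therefore at most $2RhH/w+RH\Lambda^C2^{-h}$.

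Since $h=k^{o(1)}$, \eqref{eq:ES} now gives $\E(\Pi\bar f)^2\le k^{-1/(5d)}RQ(\ell)^2$. Together with \eqref{eq:avg} this proves the lemma.
\end{proof}

\begin{lem}\label{lem:var}
For $|u-v|\le L$ we have $\Var T(u,v)\le k^{-1/(7d)}Q(L)^2$.
\end{lem}

\begin{proof}
For $|u-v|\le L/k$ this follows from \eqref{eq:hyp}, so consider $T(0,x)$ as above. Divide $\{0\le y_1<S\}$ into $R^i$ equal slabs, and let $V_i$ be the sum of $I$ over them. By the choice of $\chi$, we have $R^iQ(S/R^i)^2\le2Q(S)^2$ for $i\le q$. Lemma~\ref{lem:halving} and Lemma~\ref{lem:reroute}(a) give
\[
V_i\le\tfrac12V_{i+1}+2k^{-1/(6d)}Q(S)^2\quad(0\le i<q),\qquad V_q\le Ch^2Q(S)^2.
\]
Hence $V_0\le(Ch^2/k+4k^{-1/(6d)})Q(S)^2$. By Lemmas~\ref{lem:straight} and~\ref{lem:reroute}(a), each of the half-spaces $\{y_1<0\}$ and $\{y_1\ge S\}$ has $I\le Ch^2Q(S/\Lambda)^2$. The Efron-Stein inequality for these three regions bounds $\Var f$. Finally $\E(X(0,x)-f)^2$ is negligible by \eqref{eq:hyp}.
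\end{proof}

\subsection{The mean}

\begin{lem}\label{lem:mean}
Let $\nu_L=\E T(0,Le_1)/L$. Then $|\E T(0,se_1)-\nu_Ls|\le k^{-c}Q(L)$ for $0\le s\le L$.
\end{lem}

\begin{proof}
Put $\phi(s)=\E X(0,se_1)$. We first show that
\begin{equation}\label{eq:additive}
0\le\phi(s)+\phi(s')-\phi(s+s')\le\delta:=k^{-c}Q(L)\quad\text{whenever }S=s+s'\le L.
\end{equation}
The first inequality is subadditivity. For the second, let $\eps=k^{-1/(7d(d+3))}$ and $\ell=\eps L$. If $S\le10\ell$ we use \eqref{eq:hyp}. Otherwise we work on the event $\cG$ of Section~\ref{sec:wander}. Let $y$ be the first point of $\gamma$ with first coordinate at least $s-\ell$, and $y'$ the last with first coordinate at most $s+\ell$. By \eqref{eq:c4} below we will bound the first term on the right of
\begin{equation}\label{eq:split}
X(0,x)\ge X(0,y)+X(y',x)-ChQ(\ell),
\end{equation}
an inequality that follows from \eqref{eq:cut} and the definition of $\cG$.

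Suppose $s>2\ell$, and let $\cN$ be a $W(\ell)$-net of the cap $\{z:|z|=s,\ z_1>0,\ |z_\perp|\le2hW(s)\}$. We can take $|\cN|\le\eps^{-d}$. By Lemma~\ref{lem:straight}, the point $sy/|y|$ lies in this cap and $\ell/2\le s-|y|\le\ell$. The point $z\in\cN$ nearest to $sy/|y|$ satisfies $|y|+|y-z|\le s+CQ(\ell)$, whence $X(0,y)\ge X(0,z)-ChQ(\ell)$. By Lemma~\ref{lem:var} and Chebyshev's inequality, with probability at least $1-\eps$ all the variables $X(0,z)$, $z\in\cN$, are within $\eps Q(L)$ of their common mean $\phi(s)$. In that case
\begin{equation}\label{eq:c4}
X(0,y)\ge\phi(s)-\eps Q(L)-ChQ(\ell).
\end{equation}
If $s\le2\ell$, then \eqref{eq:c4} is immediate from $\cG$ and \eqref{eq:hyp}. The same argument bounds $X(y',x)$ in terms of $\phi(s')$. With positive probability both bounds hold and also $X(0,x)\le\phi(S)+\eps Q(L)$. Since $Q(\ell)\le\eps^{1/3}Q(L)$, \eqref{eq:split} gives \eqref{eq:additive}.

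The function $\widetilde\phi(s)=\phi(s)-s\phi(L)/L$ also satisfies \eqref{eq:additive}, and it vanishes at $L$. Let $B=\sup_{[0,L]}|\widetilde\phi|$. Then $|\widetilde\phi(s)|\le(B+\delta)/2$ for $s\le L/2$, and $|\widetilde\phi(s)|\le\delta+|\widetilde\phi(L-s)|$ for $s>L/2$. Thus $B\le3\delta$.
\end{proof}

\subsection{Putting the pieces together}\label{sec:together}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We have $\nu_L\in[1,\rho+1]$ by \eqref{eq:apriori}. For $|u-v|\le L$ let $Z=|T(u,v)-\nu_L|u-v||/Q(L)$. Lemmas~\ref{lem:var} and~\ref{lem:mean} give $\E Z^2\le k^{-c}$. Lemma~\ref{lem:tail} gives $|\nu_L-\nu|L\le CQ(L)$ and hence $\E e^{2Z}\le C$. For large $k$,
\[
\E e^Z\le1+\E Ze^Z\le1+(Ck^{-c})^{1/2}\le2.\qedhere
\]
\end{proof}

We now fix $k$, and with it $\chi$. It remains to start the induction at a scale that is bounded uniformly in $\lam,J,K$.

\begin{lem}\label{lem:base}
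For each $\eps>0$ there are a power of two $L_0\in[1/\eps,C(\eps,d,\rho)]$ and $\nu_*\in[1,\rho+1]$ such that $\|T(u,v)-\nu_*|u-v|\|\le\eps L_0$ whenever $|u-v|\le L_0$.
\end{lem}

\begin{proof}
Let $g(s)=\E T(0,se_1)/s$, and let $m$ be a large integer. The sequence $g(m^j)$ is non-increasing and lies in $[1,\rho+1]$. So some $1\le j\le\rho m+1$ has $g(m^j)-g(m^{j+1})\le1/m$. Put $\nu_*=g(m^j)$ and $Z_s=T(0,se_1)-\nu_*s$.

Suppose $m^{j+1/3}\le s\le m^{j+2/3}$. Cutting $[0,se_1]$ into pieces of length $m^j$ bounds $T(0,se_1)$ by $Cm^j$ plus a sum of $C$-dependent variables, each of size at most $Cm^j$. The variance of this sum is at most $Csm^j$, so $\E(Z_s)_+\le Cm^{-1/6}s$. Cutting $[0,m^{j+1}e_1]$ into pieces of length $s$ gives $\E Z_s\ge-Cm^{-1/3}s$. Hence $\E|Z_s|\le Cm^{-1/6}s$.

Let $L_0$ be the largest power of two not exceeding $m^{j+2/3}$. Using \eqref{eq:apriori} for $s\le m^{j+1/3}$, we have $\E|Z_s|\le Cm^{-1/6}L_0$ and $|Z_s|\le CL_0$ for all $s\le L_0$. Therefore $\E\exp(|Z_s|/(\eps L_0))\le1+C\eps^{-1}e^{C/\eps}m^{-1/6}\le2$ for large $m$.
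\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euclid}]
Apply Lemma~\ref{lem:base} with $\eps=c\Lambda^{-20}$, and choose $A$ so that $Q(L_0)=L_0/\Lambda^{10}$. Then $1\le A\le C(d,\rho)$. For $|u-v|\le s$ with $1\le s\le L_0$,
\[
\|T(u,v)-\nu_*|u-v|\|\le\min\{\eps L_0,Cs\}\le C\eps^{1/2}(s/L_0)^\chi L_0\le Q(s).
\]
So $\mathrm H(L_0)$ holds. As $Q(L)/L$ is decreasing, Proposition~\ref{prop:step} gives $\mathrm H(L)$ for all larger $L$. The slopes $\nu_s$ converge, their limit must be $\nu(\lam)$, and $|\nu_s-\nu(\lam)|\le CQ(s)/s$. Undoing the rescaling by $K$ finishes the proof.
\end{proof}

\section{Global metric comparison bounds and proof of Theorem~\ref{thm:main}}\label{sec:global}

Write $T_N$ for the regularized distance on $M_N$, with the same $J,K$ as in $\R^d$. Constants may again depend on $M$.

\begin{prop}\label{prop:transfer}
Let $E\ge K$. Suppose that, at each intensity $\lam'\in[\lam/2,2\lam]$, the Euclidean bound
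\begin{equation}\label{eq:uniform}
\big|T(u,v)-\nu(\lam')|u-v|\big|\le E\quad\text{for all }u,v\in B(0,N)
\end{equation}
holds with probability at least $1-p$. Then, at intensity $\lam$ and with probability at least $1-N^Cp$,
\[
|T_N(x,y)-\nu(\lam)d_N(x,y)|\le CKE\quad\text{for all }x,y\in M_N.
\]
\end{prop}

\begin{proof}
Write $\nu=\nu(\lam)$. Let $S=\delta N/K$, where the small constant $\delta$ is chosen last. We may assume $E\le\delta S$, since otherwise \eqref{eq:apriori} suffices. Fix $x,y$ with $d_N(x,y)\le2S$. Use Lemma~\ref{lem:fermi} along a minimizing geodesic between them, and identify $x$ with $0$ and $y$ with $d_N(x,y)e_1$. Choose $C_1=C_1(\rho)$ so that the optimal routes considered below stay in $B(0,C_1S)$. Let
\[
U_w=B(0,C_1S)\cap\{|z_\perp|\le w\},\qquad\eta=Cw^2/N^2\qquad(w\le2C_1S).
\]
On $U_w$ our process is contained in a homogeneous process of intensity $\lam e^{d\eta}$. After dilation by $e^{-\eta}$, every route of $M_N$ lying in $U_w$ becomes a Euclidean route of the same cost for a process of intensity $\lam e^{2d\eta}$. Similarly, our process contains a homogeneous process on $U_w$ whose dilation by $e^\eta$ has intensity $\lam e^{-2d\eta}$. Routes for that process which lie in $e^\eta U_w$ give routes in $M_N$ of the same cost. By Lemma~\ref{lem:thin}, these dilations and changes of intensity alter the term $\nu|u-v|$ by at most
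\[
CK\eta S\le C\delta^2w^2/S.
\]
Put $w_0=C_2\sqrt{SE}$ for a large constant $C_2$. Assume that \eqref{eq:uniform} holds for the comparison processes at all $w=2^jw_0\le2C_1S$.

For the upper bound take $w=w_0$. By \eqref{eq:uniform}, \eqref{eq:cut} and \eqref{eq:ellipse}, an optimal Euclidean route from $0$ to $e^\eta y$ stays within $C\sqrt{SE}\le w_0$ of the axis. Hence $T_N(x,y)\le\nu d_N(x,y)+CE$.

For the lower bound, let $w=2^jw_0$ be least such that an optimal route of $M_N$ from $x$ to $y$ lies in $U_w$. If $j=0$ we get $T_N(x,y)\ge\nu d_N(x,y)-CE$ directly. Otherwise the route contains a point $z$ with $|z_\perp|\ge w/2$. Cutting at $z$ and using \eqref{eq:ellipse} gives
\[
T_N(x,y)\ge\nu(|z|+|y-z|)-C\delta^2\frac{w^2}S-CE\ge\nu d_N(x,y)+(c-C\delta^2)\frac{w^2}S-CE.
\]
The middle term on the right is nonnegative for small $\delta$.

Take a union bound over $w$ and over pairs in a $1$-net of $M_N$. Moving an endpoint by distance $1$ changes $T_N$ by at most $CK$. So $|T_N-\nu d_N|\le CE$ for all pairs at distance at most $S$. For general $x,y$, cut a Riemannian geodesic into at most $CK$ arcs of length at most $S$ to get the upper bound. Cut an optimal route in the same way, and use \eqref{eq:cut}, to get the lower bound.
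\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho=6\rho_0$ and $(J,K)=(t,\rho t)$, and write $\nu_t(\lam)$ for the time constant. Suppose $C\log N\le t\le N^{1/10}$. Proposition~\ref{prop:euclid} and a union bound over integer points give \eqref{eq:uniform} with $E=Ct^2N^\chi$ and $p=N^Ce^{-t}$. By Propositions~\ref{prop:AP} and~\ref{prop:transfer} and Lemma~\ref{lem:agree}(a),
\begin{equation}\label{eq:almost}
\P\big(\cA(\nu_t(\lam),Ct^3N^\chi)\big)\ge1-e^{-ct}.
\end{equation}
It remains to replace $\nu_t(\lam)$ by $\mu(\lam')$. Let $t\ge\log^2N$, and put $t_j=2^jt$ and $N_j=2^{10j}N$. On $M_{N_{j+1}}$, the events in \eqref{eq:almost} for $t_j$ and for $t_{j+1}$ occur together with positive probability. Their errors are $o(N_{j+1})$, so they concern the same component. Comparing them at a distant pair of vertices gives
\[
|\nu_{t_j}(\lam)-\nu_{t_{j+1}}(\lam)|\le Ct_j^3N_j^{\chi-1}\le C4^{-j}t^3N^{\chi-1}.
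\]
The same comparison with Theorem~\ref{thm:poisson-ld} shows that $\nu_{t_j}(\lam)\to\mu(\lam)$. Hence $|\nu_t(\lam)-\mu(\lam)|\le Ct^3N^{\chi-1}$, and likewise for $\lam'$. Finally $|\nu_t(\lam)-\nu_t(\lam')|\le Ct/N$ by Lemma~\ref{lem:thin}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

In this section $(J,K)=(1-a,1)$ and $\rho=2$, so every step costs $1$. The Euclidean input is the following.

\begin{prop}\label{prop:dense}
Let $t\ge C\log N$ and $0<a\le t^{-3}$. At every intensity, \eqref{eq:uniform} holds with $E=C(1+a\sqrt{Nt})$ with probability at least $1-e^{-t/2}$.
\end{prop}

\begin{proof}
\emph{Independent layers.} Let $B_\sigma$ be the closed ball of radius $\sigma$ about $0$. The sets $A_j=\{x:T(0,x)\le j\}$ satisfy
\begin{equation}\label{eq:growth}
A_0=\{0\},\qquad A_{j+1}=(A_j+B_{1-a})\cup\big((\omega\cap A_j)+B_1\big).
\end{equation}
Since $A_{j-1}+B_1\subset A_j+B_{1-a}$, points lying in $A_{j-1}$ have no effect on this step. The sets $A_0,\dots,A_j$ are determined by $\omega\cap A_{j-1}$, and given this information $\omega$ is still Poisson outside $A_{j-1}$. So the law of $(A_j)$ is unchanged if step $j$ of \eqref{eq:growth} uses its own independent copy $\omega_j$ of $\omega$. We make this change. Now $x\in A_m$ exactly when some walk $0=x_0,\dots,x_m=x$ has each increment $x_{j+1}-x_j$ in $B_{1-a}$, or in $B_1$ with $x_j\in\omega_j$.

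\emph{A directed model.} Define $A'_m$ in the same way, with $B_\sigma$ replaced by the convex set
\[
\cK_\sigma=\big\{u:|u_\perp|\le1/2,\ u_1\le(\sigma^2-|u_\perp|^2)^{1/2}\big\}.
\]
We claim that $se_1\in A_m$ if and only if $se_1\in A'_m$, for $s\ge0$ and $m\le CN^2$. We may assume $(1-a)m<s\le m$. Take a walk to $se_1$ in either model, and let $u_I$ be its mean increment over a time interval $I$. Starting from $[0,m]$, split $I$ as evenly as possible into two intervals whenever $|I|>1$ and $|u_I|>1-a$.

Suppose $I$ is split and $|u_I-e_1|\le1/10$. Put $e=u_I/|u_I|$. Every $u\in B_1\cup\cK_1$ has $u\cdot e\le1$, and $u\cdot e\ge1-3a$ implies $|u-e|\le C\sqrt a$. For $u\in\cK_1$, this is seen by writing $u$ as a unit vector minus a nonnegative multiple of $e_1$. Each part $I'$ of $I$ has at least a third of its length, so $u_{I'}\cdot e\ge1-3a$. Thus $|u_{I'}-u_I|\le C\sqrt a$. By induction, all the intervals produced satisfy $|u_I-e_1|\le C\sqrt a\log N\le1/10$. On each final interval with $|u_I|\le1-a$, replace the walk by the one with constant increment $u_I$. All increments of the new walk are within $1/10$ of $e_1$, where $B_\sigma$ and $\cK_\sigma$ coincide. So it is allowed in both models, which proves the claim.

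\emph{Concentration.} Let $H_m=\sup\{s:se_1\in A'_m\}$. Since $\cK_1-2ae_1\subset\cK_{1-a}$,
\[
A'_j+\cK_1-2ae_1\subset A'_{j+1}\subset A'_j+\cK_1.
\]
The conditional mean of $H_m$ given $A'_{j+1}$ is monotone in that set, and it increases by $\xi$ when the set is translated by $\xi e_1$. Hence each increment of the Doob martingale of $H_m$ lies in a predictable interval of length $2a$. The Azuma-Hoeffding inequality gives
\[
\P(|H_m-\E H_m|\ge\xi)\le2\exp\big(-\xi^2/(2a^2m)\big).
\]
Also $H_{m+1}\ge H_m+1/2$. Let $\psi(s)$ be the least $m$ with $\E H_m\ge s$, and put $E(s)=1+a\sqrt{st}$. Apply the last bound at integers $m$ near $\psi(s)\pm CE(s)$ and use the claim. This yields
\begin{equation}\label{eq:conc}
\P\big(|T(0,se_1)-\psi(s)|>CE(s)\big)\le4e^{-t}\qquad(1\le s\le2N^2).
\end{equation}

\emph{The slope.} We use a doubling argument as in \cite{HN}. For $s\le N^2$, take $1$-nets, both containing $se_1$, of the spheres of radius $s$ about $0$ and $2se_1$. With positive probability the estimate in \eqref{eq:conc} holds between the two centres, and between each centre and every point of its net. An optimal route from $0$ to $2se_1$ crosses both spheres. So \eqref{eq:cut} and the triangle inequality give $|\psi(2s)-2\psi(s)|\le CE(s)$. For $s\in[N^2,2N^2]$, Proposition~\ref{prop:euclid} and \eqref{eq:conc} give $|\psi(s)/s-\nu|\le C/N$, where $\nu$ is the time constant. Summing over dyadic scales gives $|\psi(s)-\nu s|\le CE(N)$ for $1\le s\le2N$. A union bound over integer points completes the proof.
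\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $a=(t/\lam)^{2/(d+1)}$. Then $a\le t^{-3}$ and $a\sqrt t\le t^2\lam^{-2/(d+1)}$. By Lemma~\ref{lem:lens}, $\P(\cF(a)^c)\le e^{-ct}$. Propositions~\ref{prop:dense} and~\ref{prop:transfer} and Lemma~\ref{lem:agree}(b) show that
\[
\P\big(\cA(\nu(\lam),C+Ca\sqrt{Nt})\big)\ge1-e^{-ct}.
\]
The same argument, with the same $a$ and $t$, applies at intensity $\lam'$ on $M_{N^3}$ and gives an error of at most $CN^{3/2}$. On $M_{N^3}$, Theorem~\ref{thm:main} gives the slope $\mu(\lam')$ with error at most $N^2$. Comparing the two, we find $|\nu(\lam')-\mu(\lam')|\le C/N$. Lemma~\ref{lem:thin} gives $|\nu(\lam)-\nu(\lam')|\le C/N$, and the theorem follows.
\end{proof}

\section{Large deviations}\label{sec:ld}

\subsection{The upper bound}

We compare $G$ with finitely many Euclidean graphs, as in \cite{DGM}, but we do so only at a macroscopic scale.

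\begin{proof}[Proof of Theorem~\ref{thm:poisson-ld}]
By Theorem~\ref{thm:known}(d), $\mu$ is uniformly continuous in $\log\lam$ on $[\lam_0,\infty)$, so we may take $\lam'=\lam$. Fix a small $\eta>0$, and $\lam_1\ge\lam_0$ with $\mu(\lam_1)\le e^\eta$. Choose $\eta'\le\eta$ and a finite set of supercritical intensities that contains, for each $\lam\in[\lam_0,\lam_1]$, values
\[
\lam^-\le e^{-2d\eta'}\lam,\qquad\lam^+\ge e^{2d\eta'}\lam,\qquad\text{with }|\log(\mu(\lam^\pm)/\mu(\lam))|\le\eta.
\]
Choose $\delta\le\eta$ so small that normal coordinates on balls of radius $10\mu(\lam_0)\delta N$ have distortion at most $e^{\eta'}$. Put $s=\delta N$ and $t=\eta s$. Take a $t$-net of $M_N$ whose size is bounded independently of $N$. Consider the following events, in which $C$ does not depend on $\eta$ or $\delta$.
\begin{itemize}
\item[(U)] For all net points $x,y$ with $d_N(x,y)\in[s/2,2s]$, some path from $B(x,t)$ to $B(y,t)$ has at most $\mu(\lam)d_N(x,y)+C\eta s$ edges.
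\item[(L)] Every path that is stopped on first reaching distance $s$ from its starting point has at least $(\mu(\lam)-C\eta)s$ edges.
\end{itemize}

Suppose $\lam\le\lam_1$. In the chart at a net point, after dilations by $e^{\pm\eta'}$, the graph $G$ contains the Euclidean graph of intensity $\lam^-$ and is contained in that of intensity $\lam^+$. By Theorem~\ref{thm:known}(a,b) and the Mecke formula, (U) and (L) hold with probability at least $1-e^{-cN}$. Here the Euclidean path supplied for (U) is too short to leave the chart. If $\lam>\lam_1$, then (L) always holds, because $\mu(\lam)\le e^\eta$. Moreover our process contains $\lfloor\lam/\lam_1\rfloor$ independent processes of intensity $\lam_1$. After enlarging $C$, (U) holds as soon as it holds for one of them. So in all cases $\cE(t)$, (U) and (L) hold together with probability at least $1-e^{-c\lam N}$.

On this event the paths in (U) have diameter greater than $t$, so they lie in $\cC$. Given $u,v\in\cC$, choose net points near points spaced $s$ apart on a geodesic from $u$ to $v$. Join the corresponding paths to each other, and to $u$ and $v$, using \eqref{eq:AP}. This gives
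\[
d_G(u,v)\le\mu(\lam)d_N(u,v)+(CN/s)\eta s+Cs\le\mu(\lam)d_N(u,v)+C\eta N.
\]
A shortest path from $u$ to $v$ contains at least $d_N(u,v)/(s+1)-1$ consecutive pieces of the kind in (L). Hence $d_G(u,v)\ge\mu(\lam)d_N(u,v)-C\eta N$ for large $N$. All other components have graph diameter at most $2\rho_0t$. Take $\eta$ small in terms of $\eps$.
\end{proof}

\subsection{The lower bound}

We force a long pendant path and attach it to the giant component.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ld}]
Fix a smooth embedded arc in $M$ whose length $L$ is large in terms of $M,\Delta_0,\eps$. Along its copy in $M_N$ choose points $y_1,\dots,y_m$ with arclength spacing $3/4$, so that $LN\le m\le2LN$. For large $N$, points of $B(y_i,1/10)$ and $B(y_j,1/10)$ are adjacent exactly when $|i-j|\le1$. Let $U=\bigcup_iB(y_i,2)$, which has volume at most $CN$.

Let $\omega'$ consist of $n-2m$ independent uniform points of $M_N\setminus U$, and let $\cC'$ be its component of largest $d_N$-diameter. By the pigeonhole principle there is a deterministic $z_0\notin U$ such that $\cC'$ meets $B(z_0,1/10)$ with probability at least $cN^{-d}$. Walk from $z_0$ towards the nearest $y_i$ along a minimizing geodesic, in steps of length $1/2$. Stop at the first point $z_q$ within $3/4$ of $y_i$. For large $L$ we have $q<m$. The balls of radius $1/10$ about the points $z_j$ and $y_j$ are all disjoint. By a Chernoff bound, with probability at least $cN^{-d}$ the component $\cC'$ meets $B(z_0,1/10)$ and $\omega'$ has at most $C\lam N$ points in these balls.

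On this event add $2m$ points to $\omega'$: one in each ball about a point $z_j$, and one or two in each ball about a point $y_j$, following a fixed pattern. The new points join $\cC'$, and the resulting component almost surely has the largest $d_N$-diameter. The only edges leaving the union of the balls about the points $y_j$ start in balls with $|j-i|\le4$. So this component has graph diameter at least $m/3$. Under either convention the same is true of $\mathring G$, and
\[
2D\ge\frac L{3\mubar(\Delta_0)}-\diam M>2\eps.
\]

It remains to count. There are at least $(n/2)^{2m}2^{-m}$ ways to choose which of the $n$ labelled points play the role of the new points, and in which balls they lie. Each choice describes an event of probability at least $(cN^{-d})^{2m+1}(1-CN^{1-d})^n$. An outcome belongs to at most $2^{C\lam N}$ of these events, because the choice is determined by a subset of the points lying in the balls. Since $n=\lam N^d$, $m\le CN$ and $\lam\ge\lam_0$, we obtain
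\[
\P(D>\eps)\ge(c\lam)^{2m}e^{-C\lam N}\ge e^{-C'\lam N}.
\]
As $\lam N\asymp\Delta/r$, this is the required bound.
\end{proof}

\end{document}
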